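\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\bk}{{\bf k}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\cF}{{\cal F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\bf A short proof of adaptive minimaxity for sparse additive regression on a regular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramovich \& Lahav found the minimax rate for sparse additive regression on a regular lattice over Sobolev classes, and showed that a Fourier-based maximum {\em a posteriori} estimator attains it adaptively. Their upper bound rests on the Birg\'e--Massart model selection theorem, and their lower bound on Pinsker's theorem, a packing lemma and Fano's inequality. We prove both bounds without any of these tools. The upper bound follows from one scalar inequality and the moment generating function of the $\chi^2$ distribution. Both terms of the lower bound follow from one Bayes risk calculation. The proofs are self-contained and nonasymptotic. They also weaken the condition on the prior, so that it covers all truncated geometric priors.
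\end{abstract}

\section{Introduction} \label{sec:intr}

Let a response be observed once at each of the $N=\prod_{j=1}^d n_j$ points of the lattice ${\cal X}=\prod_{j=1}^d\{0,1/n_j,\ldots,(n_j-1)/n_j\}$, according to the {\em sparse additive model}
\be \label{eq:spad}
y(x)=f(x)+\epsilon(x),\qquad f(x)=a_0+\sum_{j\in J}f_j(x_j),\qquad x\in{\cal X}.
\ee
The errors are independent ${\cal N}(0,\sigma^2)$ with known $\sigma$, each $f_j$ sums to zero over its grid, and $J\subseteq\{1,\ldots,d\}$ is an unknown set of size $d_0\geq1$. As in Abramovich \& Lahav (2015), hereafter AL, the grid sizes are odd: $n_j=2K_j+1\geq3$.

Smoothness is expressed through the discrete Fourier coefficients
$c_{lj}=n_j^{-1}\sum_{i=0}^{n_j-1}f_j(i/n_j)e^{2\pi Ili/n_j}$, where $I^2=-1$. Given $s_j>1/2$ and $0<R_j<C_R$, let $\cF(J)$ be the class of all $f$ in (\ref{eq:spad}) whose components satisfy the Sobolev constraints
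\be \label{eq:sobolev}
\sum_{1\leq|l|\leq K_j}|l|^{2s_j}|c_{lj}|^2\leq R_j^2,\qquad j\in J.
\ee
The risk of an estimator $\tilde f$ is $AMSE(\tilde f,f)=N^{-1}\sum_{x\in{\cal X}}E\{\tilde f(x)-f(x)\}^2$.

The main result of AL is that a maximum {\em a posteriori} (MAP) estimator, which uses none of $J$, $d_0$, $s_j$ and $R_j$, attains the rate
\be \label{eq:rate}
\Psi(J)=\max\left\{\sum_{j\in J}\min\left(N^{-\frac{2s_j}{2s_j+1}},\frac{n_j}{N}\right),\ \frac{d_0\ln(d/d_0)}{N}\right\}
\ee
(their Theorem 1), and that this rate cannot be improved (their Theorem 2). It is the lattice counterpart of the rate of Raskutti, Wainwright \& Yu (2012). AL obtain the upper bound from the general theory of Birg\'e \& Massart (2001), following Abramovich, Grinshtein \& Pensky (2007) and Abramovich \& Grinshtein (2013). They treat the two terms of the lower bound by two different methods.

We give a direct proof of both theorems. For the upper bound we use two features of this estimator. First, it keeps or discards coordinates, so its loss can be compared with that of any fixed truncation one coordinate at a time. Second, its criterion is the logarithm of a Bayes factor times a prior weight, and Bayes factors have mean one under pure noise. The sum over all models therefore reduces to a sum of prior weights. For the lower bound we hide one spike in each of several blocks of coordinates. Two choices of blocks give the two terms of (\ref{eq:rate}).

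Section \ref{sec:map} recalls the estimator. Section \ref{sec:minimax} states the results and compares the argument with earlier ones, and Section \ref{sec:disc} comments on its scope. The Appendix contains the proofs, which invoke no result of the papers cited.

\section{MAP estimator} \label{sec:map}

\subsection{Main idea} \label{subsec:idea}

The estimator truncates the empirical Fourier series of each component at a data-driven frequency. It is convenient to work in real coordinates with unit noise. Denote by $\{\phi_\nu\}$ the functions
$$
\sqrt2\cos(2\pi lx_j),\quad \sqrt2\sin(2\pi lx_j),\qquad l=1,\ldots,K_j;\ j=1,\ldots,d.
$$
Together with the constant $1$, they form an orthonormal basis of the additive functions on ${\cal X}$ for the inner product $\langle g,g'\rangle=N^{-1}\sum_xg(x)g'(x)$. Put $Y_\nu=\sqrt N\langle y,\phi_\nu\rangle/\sigma$ and $\theta_\nu=\sqrt N\langle f,\phi_\nu\rangle/\sigma$. Then
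$$
Y=\theta+z,
$$
where $z$ has independent standard normal entries. Write $\theta_{lj}\in\mathbb{R}^2$ for the cosine and sine entries at frequency $l$ of component $j$, and $\|\cdot\|$ for the Euclidean norm. Since $\|\theta_{lj}\|^2=N(|c_{lj}|^2+|c_{-l,j}|^2)/\sigma^2$, the constraint (\ref{eq:sobolev}) reads
\be \label{eq:sob}
\sum_{l=1}^{K_j}l^{2s_j}\|\theta_{lj}\|^2\leq NR_j^2/\sigma^2.
\ee
An estimator $\hat\theta$ of $\theta$ defines $\hat f=\bar y+\sigma N^{-1/2}\sum_\nu\hat\theta_\nu\phi_\nu$, where $\bar y$ is the sample mean. By Parseval's identity,
\be \label{eq:parseval}
AMSE(\hat f,f)=\frac{\sigma^2}{N}\left(1+E\|\hat\theta-\theta\|^2\right).
\ee

\subsection{Derivation} \label{subsec:deriv}

A {\em model} is a vector of cut-points $\bk=(k_1,\ldots,k_d)$ with $0\leq k_j\leq K_j$. Let $|\bk|=\sum_jk_j$, and let $P_\bk$ be the projection that keeps the $2|\bk|$ coordinates with $l\leq k_j$. A model with $h$ nonzero cut-points has prior weight
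$$
\pi(\bk)=\pi_0(h)\binom dh^{-1}\prod_{j:\,k_j>0}\pi_j(k_j).
$$
Here $\pi_0$ is a positive probability vector on $\{0,\ldots,d\}$. Each $\pi_j$ is a vector of positive weights on $\{1,\ldots,K_j\}$, which we do not require to sum to one.

Fix $\gamma>0$, put $\lambda=2(1+1/\gamma)$, and give the retained coordinates independent ${\cal N}(0,\gamma)$ priors. The Bayes factor of $\bk$ against pure noise is then $(1+\gamma)^{-|\bk|}\exp(\|P_\bk Y\|^2/\lambda)$. The MAP estimator is $\hat\theta=P_{\hk}Y$, where
\be \label{eq:MAP}
\hk\in\arg\max_\bk\left\{\|P_\bk Y\|^2-Pen(\bk)\right\},\qquad
Pen(\bk)=\lambda\ln\frac{(1+\gamma)^{|\bk|}}{\pi(\bk)}.
\ee
Multiplied by $\sigma^2/N$, this is exactly the criterion in Section 2.2 of AL. From now on $\hat f$ denotes the corresponding estimator of $f$.

\section{Theoretical properties} \label{sec:minimax}

\subsection{Upper bound} \label{subsec:upper}

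Apart from the penalty of one fixed model, the prior enters the risk bound only through the generating function of the model size,
$$
M(\rho)=\sum_\bk\pi(\bk)\rho^{|\bk|}.
$$

\begin{proposition}[general upper bound] \label{prop:upper}
Let $\rho>1$ and $\delta=(1-1/\rho)/\{2(1+\gamma)\}$. For every $\theta$ and every model $\bk$, the estimator (\ref{eq:MAP}) satisfies
$$
\delta\,E\|\hat\theta-\theta\|^2\leq\left(1+\frac1\delta\right)\left(\|\theta-P_\bk\theta\|^2+2|\bk|\right)+Pen(\bk)+\lambda\ln M(\rho).
$$
\end{proposition}

One choice of $\bk$ now gives the main theorem.

\begin{theorem}[upper bound over $\cF(J)$] \label{th:upper}
Suppose that, for some constants $C_0,C_1,A>0$ and $\rho>1$,
\begin{enumerate}
\item $\pi_0(h)\geq(h/d)^{C_0h}$ for $1\leq h\leq d/e$, and $\pi_0(d)\geq e^{-C_0d}$;
\item $\pi_j(k)\geq e^{-C_1k}$ for all $j$ and $1\leq k\leq K_j$;
\item $M(\rho)\leq A$.
\end{enumerate}
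Then, for every nonempty $J$ and all $s_j>1/2$ and $R_j<C_R$,
$$
\sup_{f\in\cF(J)}AMSE(\hat f,f)\leq C\,(\sigma^2+C_R^2)\,\Psi(J),
$$
where $C$ depends only on $\gamma$ and the constants in conditions 1--3.
\end{theorem}

This contains Theorem 1 of AL, where $\sigma$, $C_R$, $C_0$ and $C_1$ are treated as fixed. Conditions 1 and 2 are theirs. In place of condition 3 they assume that $\pi_j(k)\leq e^{-c(\gamma)k}$, with $c(\gamma)=8(\gamma+3/4)^2>9/2$. To compare the two, sum first over the cut-points on a given support and then over the $\binom dh$ supports of size $h$:
\be \label{eq:M}
M(\rho)\leq\sum_{h=0}^d\pi_0(h)\,b(\rho)^h,\qquad b(\rho)=\max_j\sum_{k=1}^{K_j}\pi_j(k)\rho^k.
\ee
Their assumption gives $\pi_j(k)\leq4^{-k}$, hence $b(2)\leq1$ and $M(2)\leq1$. So condition 3 holds with $\rho=2$ and $A=1$.

The weaker condition is useful. Since $\sum_{k\geq1}e^{-9k/2}<1$, the assumption of AL can hold only for unnormalized weights $\pi_j$. In particular, it excludes the truncated geometric priors that they recommend, $\pi_0(h)\propto q^h$ and $\pi_j(k)\propto q_j^k$.

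Theorem \ref{th:upper} covers these priors for every $\gamma>0$. Indeed, let $q,q_j\in[\eta,1-\eta]$ with $\eta>0$. Then $\eta^{2h}\leq\pi_0(h)\leq q^h$ for $h\geq1$ and $\pi_j(k)\geq\eta^k$, which gives conditions 1 and 2. Truncating a geometric law lowers the mean of $\rho^k$, so $b(\rho)\leq\rho\eta/\{1-\rho(1-\eta)\}$ for $1<\rho<1/(1-\eta)$. This bound tends to one as $\rho\downarrow1$. Choosing $\rho=\rho(\eta)>1$ with $b(\rho)\leq1+\eta$, we get $M(\rho)\leq\sum_{h\geq0}(1-\eta^2)^h=\eta^{-2}$ from (\ref{eq:M}).

\subsection{Asymptotic minimaxity} \label{subsec:lower}

The matching lower bound holds for all sample sizes. Both of its terms come from the next proposition. All infima are over arbitrary estimators based on $y$.

\begin{proposition}[lower bound for hidden spikes] \label{prop:lower}
Take $T$ disjoint blocks of $p\geq2$ coordinates each, and $a>0$ with $a^2\leq\frac12\ln p$. Let ${\cal G}$ be the set of additive functions with $a_0=0$ whose vector $\theta$ has one entry equal to $a$ in each block and is zero elsewhere. Then
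$$
\inf_{\tilde f}\max_{f\in{\cal G}}AMSE(\tilde f,f)\geq\frac{\sigma^2}{N}\cdot\frac{Ta^2}{4}.
$$
\end{proposition}

\begin{theorem}[minimax lower bound] \label{th:lower}
Let $s_j>1/2$ and $R_j\geq c_R>0$ be given for $j=1,\ldots,d$, and put $C_2=\min(\sigma^2/3,c_R^2)/12$. For every $J$ of size $d_0\geq1$,
$$
\inf_{\tilde f}\ \max_{|J'|=d_0}\ \sup_{f\in\cF(J')}AMSE(\tilde f,f)\geq C_2\Psi(J).
$$
The bound by the first term of $\Psi(J)$ already holds with $J'$ fixed at $J$.
\end{theorem}

This is Theorem 2 of AL with an explicit constant. The maximum over supports is implicit in their statement and is used in their proof. It cannot be dropped: if a single active component is known and $n_j=3$, then keeping its two coefficients has risk $3\sigma^2/N$ for every $d$.

Together, the two theorems show that the minimax risk over $\bigcup_{|J|=d_0}\cF(J)$ is of order $\max_{|J|=d_0}\Psi(J)$, and that $\hat f$ attains this order for all $d_0$ and $s_j$ at once.

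\subsection{Comparison with other existing proofs} \label{subsec:comp}

For the upper bound, AL assign a weight $L$ to each model of dimension $D$. They appeal to a calculation of Abramovich, Grinshtein \& Pensky (2007) to show that the penalty exceeds $KD(1+\sqrt{2L})^2$ for some $K>1$, which is where $c(\gamma)$ enters. They then apply Theorem 2 of Birg\'e \& Massart (2001). The usual proofs of that theorem combine Gaussian concentration, a union bound at every deviation level and an integration of the tail; see Giraud (2021, Chapter 2) and Johnstone (2013, Chapter 11). Wang (2026, Lemma S.6.1) gives a recent version based on a weighted deviation variable. From this line of work we keep the comparison with a fixed model and the use of Young's inequality with a small parameter. The weights, the penalty calculation and all tail bounds are replaced by the single Gaussian integral (\ref{eq:mgf}).

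Bounding a selected term by a sum of exponential moments is also an old idea. It underlies the risk bounds of Barron \& Cover (1991) for countable families of densities, and a remainder analogous to $\ln M(\rho)$ appears in Brinda \& Klusowski (2018). The closest work of this kind for projection estimators is that of Belitser \& Nurushev (2015, 2019). They allow much more general noise, but their conditions ask for a sufficiently large penalty constant. Here the penalty is prescribed, and its constant $\lambda$ may be arbitrarily close to $2$. The scalar inequality (\ref{eq:scalar}) loses only a factor $1+2\delta$ on the noise, and the factor $(1+\gamma)^{|\bk|}$ in the penalty then cancels the $\chi^2$ moment generating function up to $\rho^{|\bk|}$.

For the lower bound, AL use Pinsker's theorem (Tsybakov, 2009, Chapter 3) and additivity of minimax risks for the first term. For the second they use a packing lemma of Rigollet \& Tsybakov (2011) and a form of Fano's inequality from Bunea, Tsybakov \& Wegkamp (2007). Duchi \& Wainwright (2013) show how to avoid packings while retaining Fano's method. The prior in Proposition \ref{prop:lower} is the independent blocks prior of Johnstone (2013, Chapter 8), and for $p=2$ it is a hypercube of Assouad's type. Guo, Weng \& Maleki (2022) obtain sharp asymptotics for its Bayes risk by studying the posterior weights. As only the rate is needed here, the one-line bound (\ref{eq:weight}) on these weights suffices.

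\section{Concluding remarks} \label{sec:disc}

The proof of Proposition \ref{prop:upper} uses nothing about the models except that they are sets of coordinates, so it applies to any finite family of such sets. It does not replace the theorem of Birg\'e \& Massart, which allows arbitrary subspaces. The lattice design is what makes the coordinate description exact. We have not tried to optimize the constants.

\section*{Appendix}

\subsection*{Proof of Proposition \ref{prop:upper}}

Let $L(\bk)=\|P_\bk Y-\theta\|^2$. Coordinate $\nu$ contributes $\ell_\nu(1)=z_\nu^2$ to this loss if it is kept, and $\ell_\nu(0)=\theta_\nu^2$ if it is discarded. For $u,v\in\{0,1\}$,
\be \label{eq:scalar}
\delta\,\ell_\nu(u)+(u-v)Y_\nu^2\leq(1+1/\delta)\,\ell_\nu(v)+(1+2\delta)\,uz_\nu^2.
\ee
For $u=v$ this holds because $\delta<1/2$. For $(u,v)=(1,0)$ it is Young's inequality $(\theta_\nu+z_\nu)^2\leq(1+1/\delta)\theta_\nu^2+(1+\delta)z_\nu^2$. For $(u,v)=(0,1)$ it follows from $\delta\theta_\nu^2\leq\frac12(Y_\nu-z_\nu)^2\leq Y_\nu^2+z_\nu^2$.

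Sum (\ref{eq:scalar}) over $\nu$, with $u$ and $v$ indicating whether $\nu$ is kept by $\hk$ and by $\bk$ respectively. By (\ref{eq:MAP}), $\|P_{\hk}Y\|^2-\|P_\bk Y\|^2\geq Pen(\hk)-Pen(\bk)$. Hence
\be \label{eq:path}
\delta L(\hk)\leq(1+1/\delta)L(\bk)+Pen(\bk)+Z(\hk),
\ee
where $Z(\bk')=(1+2\delta)\|P_{\bk'}z\|^2-Pen(\bk')$.

For a fixed model $\bk'$, the variable $\|P_{\bk'}z\|^2$ is $\chi^2_{2|\bk'|}$, and $Ee^{t\chi^2_{2m}}=(1-2t)^{-m}$ for $t<1/2$. For $t=(1+2\delta)/\lambda$ we have $(1+\gamma)(1-2t)=1-2\gamma\delta\geq1/\rho$. Therefore
\be \label{eq:mgf}
Ee^{Z(\bk')/\lambda}=\pi(\bk')(1-2\gamma\delta)^{-|\bk'|}\leq\pi(\bk')\rho^{|\bk'|}.
\ee
By Jensen's inequality,
$$
EZ(\hk)\leq\lambda\ln Ee^{Z(\hk)/\lambda}\leq\lambda\ln\sum_{\bk'}Ee^{Z(\bk')/\lambda}\leq\lambda\ln M(\rho).
$$
Now take expectations in (\ref{eq:path}) and use $EL(\bk)=\|\theta-P_\bk\theta\|^2+2|\bk|$. \qed

\subsection*{Proof of Theorem \ref{th:upper}}

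Put
\be \label{eq:m}
r_j=\min\left(N^{\frac1{2s_j+1}},n_j\right),\qquad
m_j=\min\left(\left\lfloor N^{\frac1{2s_j+1}}\right\rfloor,K_j\right),\qquad
S=\sum_{j\in J}r_j.
\ee
Then $1\leq m_j\leq r_j\leq3m_j$, so $S\geq d_0\geq1$. Also $N\Psi(J)=\max\{S,d_0\ln(d/d_0)\}$.

Choose $k_j=m_j$ for $j\in J$. For $j\notin J$, choose $k_j=0$ if $d_0\leq d/e$, and $k_j=1$ otherwise. In both cases $|\bk|\leq S+(e-1)d_0\leq eS$.

Only components $j\in J$ with $m_j<K_j$ contribute to the bias. For these $N<(m_j+1)^{2s_j+1}$, so (\ref{eq:sob}) gives
$$
\sum_{l>m_j}\|\theta_{lj}\|^2\leq\frac{NR_j^2}{\sigma^2(m_j+1)^{2s_j}}\leq\frac{(m_j+1)R_j^2}{\sigma^2}\leq\frac{2C_R^2}{\sigma^2}\,r_j.
$$
Thus $\|\theta-P_\bk\theta\|^2\leq2C_R^2S/\sigma^2$.

The number $h$ of nonzero cut-points is $d_0$ in the first case and $d<ed_0$ in the second. Condition 1 and the inequality $\binom d{d_0}\leq(ed/d_0)^{d_0}$ bound $\ln\{\binom dh/\pi_0(h)\}$ by $d_0+(1+C_0)d_0\ln(d/d_0)$ and by $eC_0d_0$ respectively. With condition 2,
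$$
Pen(\bk)/\lambda\leq\{C_1+\ln(1+\gamma)\}\,eS+(1+eC_0)S+(1+C_0)\,d_0\ln(d/d_0).
$$
Insert these bounds and $M(\rho)\leq A$ into Proposition \ref{prop:upper}. Since $N\Psi(J)\geq1$, we obtain $1+E\|\hat\theta-\theta\|^2\leq C(1+C_R^2/\sigma^2)N\Psi(J)$, and (\ref{eq:parseval}) gives the result. \qed

\subsection*{Proof of Proposition \ref{prop:lower}}

Draw $f$ uniformly from ${\cal G}$, and complete $\{\phi_\nu\}$ to an orthonormal basis of all functions on ${\cal X}$. The blocks are then independent, and the coordinates of $y$ outside them are independent pure noise. By Parseval's identity, the maximal risk of any estimator is at least $T\sigma^2/N$ times the Bayes risk for one block.

In one block we observe $Y=ae_U+z\in\mathbb{R}^p$, where $e_1,\ldots,e_p$ are the unit vectors and $U$ is uniform and independent of $z$. The posterior probabilities of $U$ are $w_i=e^{aY_i}/\sum_{i'}e^{aY_{i'}}$, and the posterior mean is $aw$. Since $E(w_U\mid Y)=\|w\|^2$, the Bayes risk is
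$$
a^2E\|w-e_U\|^2=a^2(1-Ew_U).
$$
Now $Y_U=a+z_U$ and $Y_i\geq z_i$ for all $i$. Averaging over $U$ with $z$ fixed gives
\be \label{eq:weight}
Ew_U\leq e^{a^2}\,E\,\frac{e^{az_U}}{\sum_ie^{az_i}}=\frac{e^{a^2}}{p}\leq\frac1{\sqrt p}<\frac34.
\ee
So the Bayes risk for one block is at least $a^2/4$. \qed

\subsection*{Proof of Theorem \ref{th:lower}}

Let $\kappa=\min(1/3,c_R^2/\sigma^2)$, so that $\kappa\sigma^2=12C_2$, and use the notation (\ref{eq:m}). We apply Proposition \ref{prop:lower} twice.

\medskip\noindent
{\em First term.} Take as blocks the cosine--sine pairs $(l,j)$ with $j\in J$ and $l\leq m_j$. Thus $p=2$ and $T=\sum_{j\in J}m_j\geq S/3$. Take $a^2=\kappa<\frac12\ln2$. For $j\in J$, the left side of (\ref{eq:sob}) is at most $\kappa m_j^{2s_j+1}\leq\kappa N\leq NR_j^2/\sigma^2$. Hence ${\cal G}\subseteq\cF(J)$, and the minimax risk over $\cF(J)$ is at least $C_2S/N$.

\medskip\noindent
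{\em Second term.} Choose $T=d_0$ disjoint groups of $\lfloor d/d_0\rfloor$ components. Let each block consist of the cosine and sine coordinates at frequency one in one group. Then $p=2\lfloor d/d_0\rfloor\geq\max(2,d/d_0)$. Take $a^2=\kappa\ln p$. Since $\ln p\leq\ln(2d)\leq3^d\leq N$, we have $a^2\leq NR_j^2/\sigma^2$ for all $j$. So every $f\in{\cal G}$ has exactly $d_0$ nonzero components, and each satisfies (\ref{eq:sob}) whatever the value of $s_j$. Hence ${\cal G}\subseteq\bigcup_{|J'|=d_0}\cF(J')$, and the minimax risk over this union is at least $3C_2\,d_0\ln(d/d_0)/N$. \qed

\begin{thebibliography}{99}

\bibitem{AG} Abramovich, F. \& Grinshtein, V. (2013). Estimation of a sparse group of sparse vectors. {\em Biometrika} {\bf 100}, 355--370.

\bibitem{AGP} Abramovich, F., Grinshtein, V. \& Pensky, M. (2007). On optimality of Bayesian testimation in the normal means problem. {\em Ann. Statist.} {\bf 35}, 2261--2286.

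\bibitem{AL} Abramovich, F. \& Lahav, T. (2015). Sparse additive regression on a regular lattice. {\em J. R. Statist. Soc. B} {\bf 77}, 443--459. arXiv:1307.5992.

\bibitem{BC} Barron, A. R. \& Cover, T. M. (1991). Minimum complexity density estimation. {\em IEEE Trans. Inform. Theory} {\bf 37}, 1034--1054.

\bibitem{BN1} Belitser, E. \& Nurushev, N. (2015). Needles and straw in a haystack: robust confidence for possibly sparse sequences. arXiv:1511.01803.

\bibitem{BN2} Belitser, E. \& Nurushev, N. (2019). General framework for projection structures. arXiv:1904.01003.

\bibitem{BM} Birg\'e, L. \& Massart, P. (2001). Gaussian model selection. {\em J. Eur. Math. Soc.} {\bf 3}, 203--268.

\bibitem{BK} Brinda, W. D. \& Klusowski, J. M. (2018). Finite-sample risk bounds for maximum likelihood estimation with arbitrary penalties. arXiv:1712.10087.

\bibitem{BTW} Bunea, F., Tsybakov, A. B. \& Wegkamp, M. H. (2007). Aggregation for Gaussian regression. {\em Ann. Statist.} {\bf 35}, 1674--1697.

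\bibitem{DW} Duchi, J. C. \& Wainwright, M. J. (2013). Distance-based and continuum Fano inequalities with applications to statistical estimation. arXiv:1311.2669.

\bibitem{G} Giraud, C. (2021). {\em Introduction to High-Dimensional Statistics}, 2nd ed. CRC Press.

\bibitem{GWM} Guo, Y., Weng, H. \& Maleki, A. (2022). Signal-to-noise ratio aware minimaxity and higher-order asymptotics. arXiv:2211.05954.

\bibitem{J} Johnstone, I. M. (2013). {\em Gaussian Estimation: Sequence and Wavelet Models}. Book draft.

\bibitem{RWY} Raskutti, G., Wainwright, M. J. \& Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. {\em J. Mach. Learn. Res.} {\bf 13}, 389--427.

\bibitem{RT} Rigollet, P. \& Tsybakov, A. B. (2011). Exponential screening and optimal rates of sparse estimation. {\em Ann. Statist.} {\bf 39}, 731--771.

\bibitem{T} Tsybakov, A. B. (2009). {\em Introduction to Nonparametric Estimation}. Springer.

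\bibitem{W} Wang, S. (2026). The minimax rate of denoising flows on trees. arXiv:2609.14091.

\end{thebibliography}

\end{document}
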